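\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=true]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\gP}{\mathfrak{g}_P}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the boundedness of solutions to the Vafa--Witten equations on closed four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tanaka showed that the extra fields in a sequence of $SU(2)$ or $SO(3)$ solutions to the Vafa--Witten equations stay bounded if the curvature does not concentrate and the limiting connection is not locally reducible. His proof rests on Taubes' compactness theory for $SL(2,\mathbb{C})$ connections and on the structure of the zero loci of $\mathbb{Z}/2$ harmonic spinors. We give a short proof which uses neither. The weak limit of the rescaled extra fields commutes with the limiting curvature, so the classical unique continuation argument applies to it, although the limiting connection is at first only of class $L^2_1$.
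\end{abstract}

\section{Introduction}

The equations of Vafa and Witten \cite{VW} arose in their test of S-duality for twisted $N=4$ Yang--Mills theory. Throughout this article, $X$ is a closed, connected, oriented Riemannian four-manifold, $G$ is $SU(2)$ or $SO(3)$, and $P\to X$ is a principal $G$-bundle with adjoint bundle $\gP$. As in \cite{Ta}, a \emph{solution} is a smooth pair of a connection $A$ on $P$ and a self-dual two-form $B\in\Omega^+(X,\gP)$ with
\begin{equation}\label{eq:VW}
d_A^*B=0,\qquad F_A^++\tfrac18[B.B]=0 .
\end{equation}

Mares \cite{Ma} proved that solutions with a common $L^2$-bound on $B$ are compact up to gauge and bubbling. In general there is no such bound. Tanaka \cite{Ta} showed that, when the curvature does not concentrate, the bound can fail only if the limiting connection is \emph{locally reducible}, that is, only if $\gP$ has a parallel line subbundle.

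To state his result, write $D_r(x)$ for the geodesic ball of radius $r$ about $x$. For a sequence of connections on $P$, put
\begin{equation}\label{eq:S}
S(\{A_i\}):=\Bigl\{x\in X \Bigm| \limsup_{i\to\infty}\int_{D_r(x)}|F_{A_i}|^2\ge\varepsilon_\diamond^2\ \text{ for all } r>0\Bigr\}.
\end{equation}
The constant $\varepsilon_\diamond>0$ depends only on $X$ and $G$, and is fixed in Appendix \ref{app}. We prove the following, which contains Theorems 1.3 and 3.1 of \cite{Ta}.

\begin{theorem}\label{th:main}
Let $\{(A_i,B_i)\}_{i\in\N}$ be solutions with $S(\{A_i\})=\emptyset$. Then there are a subsequence $\Xi\subset\N$ and gauge transformations $\{g_i\}_{i\in\Xi}$ such that $g_i(A_i)$ converges weakly in $L^2_1$ to a smooth connection $A_0$ on $P$, and one of the following holds along $\Xi$.
\begin{enumerate}
\item[(a)] The norms $\|B_i\|_{L^2}$ are bounded, and $(g_i(A_i),g_i(B_i))$ converges in the $C^\infty$-topology to a solution.
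\item[(b)] $\|B_i\|_{L^2}\to\infty$, and $A_0$ is anti-self-dual and locally reducible.
\end{enumerate}
In particular, (a) holds if $A_0$ is not locally reducible.
\end{theorem}

\begin{corollary}\label{cor}
If a smooth connection $A_0$ is not locally reducible, then the fields $B$ for which $(A_0,B)$ is a solution form a bounded subset of $L^2$.
\end{corollary}

\begin{remark}\label{rem:liminf}
The set $S$ is printed in \cite{Ta} with $\liminf$ in place of $\limsup$. The proof there uses a single subsequence with small curvature on every ball of a finite cover, and such a subsequence satisfies our hypothesis. The two definitions agree if the measures $|F_{A_i}|^2d\mu_g$ converge weakly.

With $\liminf$ read literally, the assertion of weak convergence is false. On $S^4$, take $B_i=0$ and charge one instantons $A_i$ which concentrate at the north pole for even $i$ and at the south pole for odd $i$. The $\liminf$ set is empty. Since $\|F_{A_i}\|_{L^1}\to0$, a weak $L^2_1$ limit would be flat, and the Chern--Weil formula forbids this. The rest of the printed statement is unaffected; see Remark \ref{rem:general}.
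\end{remark}

The proof in \cite{Ta}, whose main steps are credited there to Taubes, adapts the analysis of \cite{T2} to obtain a $\mathbb{Z}/2$ harmonic two-form as the limit of the rescaled fields. It then uses the theorem of \cite{T3} on the dimension and structure of the zero locus, and a capacity argument, to extend the reduction across that locus. Taubes \cite{T4} later described the limit of the rescaled fields without any hypothesis on the curvature. Those papers prove much more than Theorem \ref{th:main} needs, and we use none of their results. Beyond the Weitzenb\"ock formula and standard linear analysis, we quote only Uhlenbeck's gauge-fixing theorem on a ball.

Section \ref{sec:eq} collects the properties of the equations that we need. Section \ref{sec:main} reduces Theorem \ref{th:main} to Theorem \ref{th:red}, which is proved in Section \ref{sec:red}. Appendix \ref{app} constructs the gauge transformations.

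We close this section with the idea of the proof and its sources. Suppose that $\|B_i\|_{L^2}\to\infty$, and let $\beta$ be a weak limit of $B_i/\|B_i\|_{L^2}$. The introduction of \cite{Ta} gives an informal argument, based on \cite{Ma} and \cite[Lemma 4.3.25]{DK}, that $\beta$ has rank one and reduces $A_0$. It assumes good convergence and that $A_0$ is anti-self-dual. Two observations turn it into a proof.
\begin{itemize}
\item The matrix of inner products between the components of $F_{A_i}^+$ and those of $B_i$ is scalar. This condition is linear in the curvature, so it survives weak limits. It forces $F_{A_0}^+=0$ wherever $\beta\neq0$.
\item The curvature of $A_0$ commutes with $\beta$. It therefore drops out of the frequency function of $\beta$, and $\beta\ne0$ almost everywhere.
\end{itemize}
Thus $A_0$ is anti-self-dual and smooth, and the Taylor coefficients of $\beta$ span a parallel line at every point, including the zeros of $\beta$.

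The frequency function is due to Almgren and to Garofalo and Lin \cite{GL}, and is also central to \cite{T2,T3,T4}. We use the version with solid integrals of Kukavica \cite{Ku} and Zhu \cite{Zh}, and apply it only to the limit. The step from unique continuation to a null zero set is in the manner of de Figueiredo and Gossez \cite{FG}. The estimate for transition functions in Appendix \ref{app} is Taubes' (see \cite{T1} and \cite[Appendix A]{Ta}, and \cite{Si} for related results). We replace the rest of the patching argument in \cite{Ta} by one average, in the spirit of the centre of mass construction of \cite{GK}.

\section{The Vafa--Witten equations on four-manifolds}\label{sec:eq}

\paragraph{Self-dual two-forms.}
Normalize the inner product on the Lie algebra of $G$ so that the bracket is the cross product of $\R^3$. Two elements then commute exactly when they are linearly dependent. In an oriented orthonormal frame $\omega_1,\omega_2,\omega_3$ of $\Lambda^+$, write $B=\sum_a B^a\omega_a$. The symmetric product in \eqref{eq:VW} is
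\[
[B.B']^a=\frac{\kappa}{2}\sum_{b,c}\epsilon_{abc}[B^b,B'^c],
\]
where the value of the constant $\kappa\neq0$ plays no role. We use three pointwise facts.
\begin{enumerate}
\item[(F1)] $[B.B]=0$ if and only if the components $B^a$ commute, that is, lie in one line.
\item[(F2)] $\langle[B.B]^a,B^b\rangle=\kappa\,\langle[B^1,B^2],B^3\rangle\,\delta^{ab}$. This is the cofactor identity for $3\times3$ matrices.
\item[(F3)] Wedge product with a non-zero self-dual two-form is injective on one-forms, because such a two-form is non-degenerate.
\end{enumerate}

\paragraph{Equations.}
For self-dual $B$ we have $d_A^*B=-*d_AB$. So the first equation in \eqref{eq:VW} says that $d_AB=0$, and $d_A$ has injective symbol on self-dual forms. Whenever $d_AB=0$, the Weitzenb\"ock formula (\cite[Theorem 3.10]{BL}, \cite{Ma}) gives
\begin{equation}\label{eq:W}
\nabla_A^*\nabla_AB+\mathcal{R}B=\lambda[F_A^+.B].
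\end{equation}
Here $\mathcal{R}=\frac{s}{3}-2W^+$ is the usual curvature endomorphism of $\Lambda^+$, and $\lambda$ is a positive constant. For a solution, $\langle[F_A^+.B],B\rangle=\langle F_A^+,[B.B]\rangle=-8|F_A^+|^2$. Hence $d^*d|B|^2\le C|B|^2$, and the mean value inequality \cite[Theorem 9.20]{GT} yields
\begin{equation}\label{eq:sup}
\|B\|_{L^\infty}\le C\|B\|_{L^2},
\end{equation}
with $C$ depending only on $X$.

\paragraph{Local reducibility.}
\begin{definition}
A smooth connection $A$ is \emph{locally reducible} if $\gP$ has a smooth line subbundle which is preserved by $\nabla_A$.
\end{definition}
The local unit sections of such a subbundle are parallel. So conclusion (b) also holds if one asks only for local parallel sections, as in \cite[Definition 2.1]{Ta}.

\section{Proof of Main Theorem \ref{th:main}}\label{sec:main}

The theorem follows from two statements. The first is proved in Section \ref{sec:red}, and has no smallness hypothesis.

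\begin{theorem}\label{th:red}
Let $\{(A_i,B_i)\}$ be solutions such that $A_i$ converges weakly in $L^2_1$ to a connection $A_0$, and $r_i:=\|B_i\|_{L^2}\to\infty$. Then $F_{A_0}^+=0$ almost everywhere. If $A_0$ is smooth, then it is locally reducible.
\end{theorem}

The second is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:gauge}
Let $\{A_i\}$ be smooth connections on $P$ with $S(\{A_i\})=\emptyset$. After passing to a subsequence, there are smooth gauge transformations $g_i$ such that $g_i(A_i)$ converges weakly in $L^2_1$ to a connection $A_0$ on $P$. Moreover:
\begin{enumerate}
\item[(i)] If $F_{A_0}^+=0$, then $A_0$ is smooth.
\item[(ii)] If $(A_i,B_i)$ are solutions and $\|B_i\|_{L^\infty}$ is bounded, then $(g_i(A_i),g_i(B_i))$ is bounded in $C^n$ for every $n$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main} and Corollary \ref{cor}]
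Pass to a subsequence along which $\|B_i\|_{L^2}$ is bounded or tends to infinity, and apply Proposition \ref{prop:gauge}. In the first case, \eqref{eq:sup}, item (ii) and the Arzel\`a--Ascoli theorem give (a) along a further subsequence. In the second case, $F_{A_0}^+=0$ by Theorem \ref{th:red}. Then $A_0$ is smooth by (i), and so locally reducible by Theorem \ref{th:red} again. This is (b). The corollary is Theorem \ref{th:red} for a constant sequence of connections.
\end{proof}

\section{Proof of Theorem \ref{th:red}}\label{sec:red}

Put $\beta_i:=B_i/r_i$. We write $F$ for $F_{A_0}$, and $\nabla$ for the covariant derivative defined by $A_0$ and the Levi-Civita connection.

\begin{lemma}\label{lem:limit}
A subsequence of $\{\beta_i\}$ converges in $L^2$ to some $\beta\in L^2_2\cap L^\infty$ with $\|\beta\|_{L^2}=1$. Almost everywhere, $d_{A_0}\beta=0$, $[\beta.\beta]=0$, and the matrix $\langle(F^+)^a,\beta^b\rangle$ is a multiple of the identity.
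\end{lemma}

\begin{proof}
Write $A_i=\hat A+\alpha_i$ with $\hat A$ smooth. The forms $\alpha_i$ are bounded in $L^2_1\subset L^4$, and $F_{A_i}\to F$ weakly in $L^2$. By \eqref{eq:sup}, the $\beta_i$ are bounded in $L^\infty$. The right side of
\[
d_{\hat A}\beta_i=-[\alpha_i\wedge\beta_i]
\]
is thus bounded in $L^4$, so $\beta_i$ is bounded in $L^4_1$ by the elliptic estimate. The right side is then bounded in $L^2_1$, so $\beta_i$ is bounded in $L^2_2$.

Take a subsequence converging weakly in $L^2_2$ and strongly in $L^2$. The displayed equation passes to the limit. Also $[\beta_i.\beta_i]=-8r_i^{-2}F_{A_i}^+\to0$ in $L^2$. Finally, the matrices $\langle(F_{A_i}^+)^a,\beta_i^b\rangle$ are scalar by (F2), and they converge to $\langle(F^+)^a,\beta^b\rangle$ as distributions.
\end{proof}

Since $\beta\in L^2_2\cap L^\infty$, we have $\nabla\beta\in L^2_1$ and $\nabla\nabla\beta\in L^2$. With this regularity the Leibniz rule, the Ricci identity and \eqref{eq:W} hold almost everywhere, by smooth approximation. Let $Z$ be the zero set of $\beta$, defined up to a null set. By (F1), at almost every point outside $Z$ the components of $\beta$ span a line $\ell$ in the fibre of $\gP$. We write $\nabla_j\beta^a$ for the components of the tensor $\nabla\beta$.

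\begin{lemma}\label{lem:alg}
At almost every point outside $Z$, all components of $\nabla\beta$ and of $F$ lie in $\ell$, and $F^+=0$.
\end{lemma}

\begin{proof}
Differentiating $[\beta^a,\beta^b]=0$ gives
\[
[\nabla_j\beta^a,\beta^b]+[\beta^a,\nabla_j\beta^b]=0 .
\]
At a point outside $Z$, choose the frame so that $\beta^2=\beta^3=0$. Then $[\beta^1,\nabla\beta^b]=0$ for $b=2,3$. Bracketing $0=d_{A_0}\beta=\sum_b\nabla\beta^b\wedge\omega_b$ with $\beta^1$ leaves $[\beta^1,\nabla\beta^1]\wedge\omega_1=0$. By (F3), $[\beta^1,\nabla\beta^1]=0$. So the components of $\nabla\beta$ lie in $\ell$.

Hence $[\beta^a,\nabla_k\beta^b]=0$ almost everywhere on $X$, the identity being trivial on $Z$. Differentiate it. Outside $Z$ the term $[\nabla_j\beta^a,\nabla_k\beta^b]$ vanishes, so the components of $\nabla\nabla\beta$ lie in $\ell$ too. The Ricci identity reads
\begin{equation}\label{eq:ricci}
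(\nabla_j\nabla_k-\nabla_k\nabla_j)\beta=[F_{jk},\beta]+R_{jk}\beta ,
\end{equation}
where the Riemann curvature $R_{jk}$ acts only on the factor $\Lambda^+$. It shows that $[F_{jk},\beta^b]\in\ell$. This bracket is also orthogonal to $\ell$. It therefore vanishes, and $F_{jk}\in\ell$.

The matrix $\langle(F^+)^a,\beta^b\rangle$ is scalar and has rank at most one, so it is zero. Thus the components of $F^+$ are orthogonal to $\ell$ and lie in $\ell$. They vanish.
\end{proof}

By Lemma \ref{lem:alg}, the terms containing $F$ in \eqref{eq:W} and \eqref{eq:ricci} vanish almost everywhere outside $Z$. They vanish trivially on $Z$. So $u=\beta$ satisfies the hypothesis of the next proposition.

\begin{proposition}\label{prop:uc}
Let $\nabla$ be a metric connection of class $L^2_1$ on a Euclidean vector bundle over $X$. Let $u\in L^2_2\cap L^\infty$ be a section, not almost everywhere zero, such that for some constant $K$,
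\begin{equation}\label{eq:K}
|\nabla^*\nabla u|\le K|u|,\qquad |(\nabla_j\nabla_k-\nabla_k\nabla_j)u|\le K|u|
\end{equation}
almost everywhere in orthonormal frames. Then:
\begin{enumerate}
\item[(i)] For each $x\in X$ there are $c,M>0$ with $\int_{D_r(x)}|u|^2\ge c\,r^M$ for all small $r$.
\item[(ii)] The zero set $Z$ of $u$ has measure zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $x\in X$, and $r_0\in(0,1)$ less than the injectivity radius. Put $\rho=\dist(x,\cdot)$ and $Y=\rho\nabla\rho$, so that $\nabla Y=\mathrm{Id}+O(\rho^2)$. For $0<r\le r_0$ put $w=r^2-\rho^2$, so that $\nabla w=-2Y$. With integrals over $D_r=D_r(x)$, define
\[
H=\int|u|^2,\quad I=\int w|\nabla u|^2,\quad J=2\int\langle u,\nabla_Yu\rangle,\quad Q=\int|\nabla_Yu|^2 .
\]
These are absolutely continuous functions of $r$. The constants in $O(\cdot)$ depend only on $X$ and $K$.

\smallskip
\noindent\underline{Step 1}: \emph{Three integrations by parts.}
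The divergence theorem for $|u|^2Y$ and for $w\langle u,\nabla u\rangle$ gives
\begin{equation}\label{eq:HJ}
rH'=4H+J+O(r^2H),\qquad J=I+O(r^2H).
\end{equation}
Next, let $T_{jk}=|\nabla u|^2g_{jk}-2\langle\nabla_ju,\nabla_ku\rangle$. This tensor is of class $L^1_1$ and has trace $2|\nabla u|^2$. By \eqref{eq:K},
\begin{align*}
\sum_j\nabla_jT_{jk}&=2\sum_j\langle(\nabla_k\nabla_j-\nabla_j\nabla_k)u,\nabla_ju\rangle+2\langle\nabla^*\nabla u,\nabla_ku\rangle\\
&=O(|u||\nabla u|).
\end{align*}
Therefore
\[
\dv\bigl(w\,T(Y,\cdot)\bigr)=(2w-2\rho^2)|\nabla u|^2+4|\nabla_Yu|^2+O\bigl(r^2w|\nabla u|^2+rw|u||\nabla u|\bigr).
\]
The left side has integral zero over $D_r$. We have $2w-2\rho^2=4w-2r^2$, $rI'=2r^2\int|\nabla u|^2$, and $r\int w|u||\nabla u|\le r^2\sqrt{HI}$. Hence
\begin{equation}\label{eq:I}
rI'=4I+4Q+O\bigl(r^2(H+I)\bigr).
\end{equation}

\smallskip
\noindent\underline{Step 2}: \emph{The frequency is bounded.}
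Suppose that $H(r_0)>0$. The set where $H>0$ is an interval $(r_1,r_0]$, and on it we put $N=I/H$. By \eqref{eq:HJ}, \eqref{eq:I} and the Cauchy--Schwarz inequality $J^2\le4HQ$,
\begin{align*}
rN'&=\frac{4HQ-IJ}{H^2}+O\bigl(r^2(1+N)\bigr)\\
&\ge\frac{J(J-I)}{H^2}-Cr^2(1+N)\ \ge\ -C'r^2(1+N).
\end{align*}
So $e^{C'r}(1+N)$ is non-decreasing, and $N$ is bounded on $(r_1,r_0]$. By \eqref{eq:HJ}, there is $M$, depending on $x$ and $u$, with $N\le M$ and $rH'\le MH$ there. Thus $r^{-M}H(r)$ is non-increasing. Since $H$ is continuous, $r_1=0$, and
\begin{equation}\label{eq:double}
H(r)\ge(r/r_0)^MH(r_0),\qquad H(2r)\le2^MH(r)\qquad(0<r\le r_0/2).
\end{equation}
In particular, every point at distance less than $r_0$ from the support of $u$ lies in the support. As $X$ is connected, the support is all of $X$. So $H(r_0)>0$ for every $x$, and (i) follows.

\smallskip
\noindent\underline{Step 3}: \emph{The zero set is null.}
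For $r\le r_0/2$, \eqref{eq:double} gives
\[
3r^2\int_{D_r}|\nabla u|^2\le I(2r)\le MH(2r)\le M2^MH(r).
\]
By the inequalities of Kato and Sobolev, $\|u\|^2_{L^4(D_r)}\le C_x\,r^{-2}H(r)$. H\"older's inequality now gives
\[
0<H(r)\le\vol(D_r\setminus Z)^{1/2}\,\|u\|_{L^4(D_r)}^2\le C_x\,r^{-2}\vol(D_r\setminus Z)^{1/2}H(r).
\]
So $\vol(D_r\setminus Z)\ge C_x^{-2}r^4$, and $Z$ does not have density one at $x$. This holds for every $x$, and (ii) follows from Lebesgue's density theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:red}]
By Lemma \ref{lem:alg} and Proposition \ref{prop:uc}(ii), $F^+=0$ almost everywhere.

Suppose that $A_0$ is smooth. Then $\beta$ is smooth, since $d_{A_0}\beta=0$. For $x\in X$, let $\mathcal{I}_x\subset(\gP)_x$ be the span of the components of all the derivatives $\nabla^n\beta(x)$, $n\ge0$. By Proposition \ref{prop:uc}(i), $\beta$ does not vanish to infinite order at $x$. So $\mathcal{I}_x\neq0$.

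On the dense open set where $\beta\neq0$, the line bundle $\ell$ is parallel by Lemma \ref{lem:alg}. There, the components of all the $\nabla^n\beta$ lie in $\ell$, and so commute with one another. By continuity they commute everywhere. Hence $\mathcal{I}_x$ is a line for every $x$.

Given $x$, contract some $\nabla^n\beta$ with smooth local tensor fields to get a section $\sigma$ of $\gP$ with $\sigma(x)\ne0$. It spans $\mathcal{I}$ near $x$. Its covariant derivatives are combinations of components of $\nabla^n\beta$ and $\nabla^{n+1}\beta$, so they lie in $\mathcal{I}$. Thus $\mathcal{I}$ is a smooth parallel line subbundle of $\gP$.
\end{proof}

\begin{remark}\label{rem:general}
Once weak convergence is given, no hypothesis on $S$ is needed. Let $(A_i,B_i)$ be any solutions with $A_i\to A_0$ weakly in $L^2_1$.

Suppose that $r_i\to\infty$ along a subsequence. Then $F^+_{A_0}=0$, and Theorem \ref{th:Uh} and Lemma \ref{lem:reg} make $A_0$ smooth in local $L^2_2$ gauges. The construction of $\mathcal{I}$ is local, and $\mathcal{I}=\ell$ almost everywhere. So $A_0$ preserves a line subbundle, which is smooth in these gauges.

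Otherwise $r_i$ is bounded. The estimates in Lemma \ref{lem:limit} then bound $B_i$ in $L^2_2$, so $F_{A_i}^+$ converges strongly in $L^2$ along a subsequence. Since $\|F_A\|_{L^2}^2-2\|F_A^+\|_{L^2}^2$ depends only on $P$, so does $F_{A_i}$. Thus $S$ is empty for this subsequence, and Theorem \ref{th:main}(a) applies to it.
\end{remark}

\appendix

\section{Global gauges for non-concentrating connections}\label{app}

Here we prove Proposition \ref{prop:gauge}. All balls have radius at most a small number $\rho_0$ depending on $X$ and $G$. The letter $c$ denotes constants which depend only on $X$ and $G$, and in particular not on the radii.

\subsection{Background for the proof}

\begin{theorem}[Uhlenbeck {\cite[Theorem 1.3]{Uh}}; see also {\cite[Chapter 6]{We}}]\label{th:Uh}
There is $\varepsilon_0>0$ with the following property. Let $U$ be a ball of radius $\rho\le\rho_0$, and $A$ a smooth connection on $P$ with $\|F_A\|_{L^2(U)}\le\varepsilon_0$. Then $P|_U$ has a smooth section in which the connection form $\fa$ satisfies
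\[
d^*\fa=0,\qquad\|\nabla\fa\|_{L^2(U)}+\rho^{-1}\|\fa\|_{L^2(U)}\le c\|F_A\|_{L^2(U)} .
\]
The same holds for an $L^2_1$ connection, with an $L^2_2$ section.
\end{theorem}

By the inequalities of Sobolev and Hardy, such a form satisfies, for all $x\in U$,
\begin{equation}\label{eq:hardy}
\|\fa\|_{L^4(U)}^2+\int_U\frac{|\fa|^2}{\dist(x,\cdot)^2}\le c\|F_A\|^2_{L^2(U)} .
\end{equation}
We also need the following bound for a smooth function $f$ on $D_t(x)$:
\begin{equation}\label{eq:green}
|f(x)|\le c\int_{D_t(x)}\frac{|d^*df|}{\dist(x,\cdot)^2}+c\,t^{-4}\int_{D_t(x)}|f| .
\end{equation}
To see it, let $\mathcal{G}$ be the Dirichlet Green's function of $D_{\rho_0}(x)$ with pole at $x$. Let $\chi$ be a standard cut-off function supported in $D_t(x)$ and equal to $1$ on $D_{t/2}(x)$. Then $d^*d(\chi\mathcal{G})=\delta_x+O(t^{-4})$, and pairing with $f$ gives \eqref{eq:green}.

The next lemma is the usual regularity argument in Coulomb gauge; compare \cite[\S4.4]{DK} and \cite{Ma}.

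\begin{lemma}\label{lem:reg}
If $\rho_0$ is small enough, there is $\varepsilon_1>0$ with the following property. Let $\fa\in L^2_1$ and $B\in L^\infty$ solve \eqref{eq:VW} weakly on a ball $V$, with $d^*\fa=0$ and $\|\fa\|_{L^4(V)}\le\varepsilon_1$. Then $(\fa,B)$ is smooth. On each compact subset of $V$, each of its $C^n$ norms is bounded in terms of $\|B\|_{L^\infty}$.
\end{lemma}

\begin{proof}
For $p=2,3$, let $W_p$ be the space of Lie algebra valued one-forms $\alpha\in L^{4p/(4-p)}(\R^4)$ with $\nabla\alpha\in L^p$. The Euclidean operator $\mathcal{D}=(d^*,d^+)$ is a Dirac operator. By the Calder\'on--Zygmund and Sobolev inequalities, it is an isomorphism $W_p\to L^p$, whose inverse is convolution with its fundamental solution.

In normal coordinates on $V$, write
\[
L\alpha:=\bigl(d^*\alpha,\ (d\alpha+\tfrac12[\fa\wedge\alpha])^+\bigr)=\mathcal{D}\alpha+E\alpha ,
\]
and extend the coefficients of $E$ by zero. Then $|E\alpha|\le c\rho_0|\nabla\alpha|+c(1+|\fa|)|\alpha|$ on $V$, so $E\colon W_p\to L^p$ has norm at most $c(\rho_0+\varepsilon_1)$. If this is small, $L$ is invertible for both values of $p$, by the same Neumann series.

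For a cut-off function $\chi$ supported in $V$,
\[
L(\chi\fa)=\bigl(0,-\tfrac18\chi[B.B]\bigr)+O(|d\chi||\fa|)\in L^2\cap L^3 .
\]
As $\chi\fa\in W_2$, it follows that $\chi\fa\in W_3\subset L^{12}$, with a bound. The equations now bound $(d^*\fa,d^+\fa)$ and $dB$ in $L^6_{\mathrm{loc}}$, and so bound $(\fa,B)$ in $L^6_{1,\mathrm{loc}}$. The non-linear terms are quadratic, and $L^6_n$ is an algebra for $n\ge1$. Induction on $n$ finishes the proof.
\end{proof}

Finally, regard $G$ as a group of real orthogonal matrices, and use the Euclidean norm on matrices. Choose $\eta>0$ so that the nearest point projection $\pi$ onto $G$ is smooth within distance $2\eta$ of $G$. Multiplication by elements of $G$ is isometric, so
\begin{equation}\label{eq:equiv}
\pi(\gamma m\gamma')=\gamma\,\pi(m)\,\gamma'\qquad(\gamma,\gamma'\in G).
\end{equation}

\subsection{The convergence to the limit}

\begin{proof}[Proof of Proposition \ref{prop:gauge}]
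We take $\varepsilon_\diamond\le\varepsilon_0$ so small that the forms in Theorem \ref{th:Uh} have $\|\fa\|_{L^4}\le\varepsilon_1$ when $\|F_A\|_{L^2(U)}\le\varepsilon_\diamond$. One more condition on $\varepsilon_\diamond$ is imposed in Step 2.

\smallskip
\noindent\underline{Step 1}: \emph{Local gauges.}
Since $S(\{A_i\})=\emptyset$, there are finitely many balls $U_k$ with $\|F_{A_i}\|_{L^2(U_k)}<\varepsilon_\diamond$ for all large $i$, such that the concentric balls $V_k$ of half the radius cover $X$. Let $e^i_k$ and $\fa^i_k$ be the sections and connection forms given by Theorem \ref{th:Uh}. Define $s^i_{kl}\colon U_k\cap U_l\to G$ by $e^i_l=e^i_ks^i_{kl}$. Then
\begin{equation}\label{eq:trans}
ds^i_{kl}=s^i_{kl}\fa^i_l-\fa^i_ks^i_{kl} .
\end{equation}
This bounds $s^i_{kl}$ in $L^4_1$, and then in $L^2_2$. Pass to a subsequence along which $\fa^i_k\to\fa_k$ weakly in $L^2_1$, and $s^i_{kl}\to s_{kl}$ in $L^1$ and almost everywhere. The limits satisfy \eqref{eq:trans}, $d^*\fa_k=0$ and $\|\fa_k\|_{L^4}\le\varepsilon_1$.

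\smallskip
\noindent\underline{Step 2}: \emph{The transition functions are uniformly close.}
Apply $d^*$ to \eqref{eq:trans}. The Coulomb conditions remove the derivatives of the connection forms, and leave
\[
|d^*ds^i_{kl}|\le c\bigl(|\fa^i_k|^2+|\fa^i_l|^2\bigr).
\]
Let $t$ be the least radius of the balls $V_k$. For $x\in V_k\cap V_l$ we have $D_t(x)\subset U_k\cap U_l$, so \eqref{eq:green} and \eqref{eq:hardy} give
\[
|s^i_{kl}(x)-s^j_{kl}(x)|\le c\,\varepsilon_\diamond^2+c\,t^{-4}\|s^i_{kl}-s^j_{kl}\|_{L^1} .
\]
We require that $c\,\varepsilon_\diamond^2\le\eta/2$ here. The last term is at most $\eta/2$ for all large $i$ and $j$. Fix one such $j$, and put $\hat e_k=e^j_k$ and $\hat s_{kl}=s^j_{kl}$. After discarding finitely many $i$,
\begin{equation}\label{eq:close}
|s^i_{kl}\hat s_{lk}-1|\le\eta\quad\text{on }V_k\cap V_l .
\end{equation}

\smallskip
\noindent\underline{Step 3}: \emph{Averaging.}
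Let $\{\varphi_l\}$ be a partition of unity with $\varphi_l$ compactly supported in $V_l$. By \eqref{eq:close} and convexity, we can define smooth maps
\begin{equation}\label{eq:h}
h^i_k:=\pi\Bigl(\sum_l\varphi_l\,s^i_{kl}\hat s_{lk}\Bigr)\colon V_k\to G .
\end{equation}
The cocycle conditions and \eqref{eq:equiv} give $h^i_m=s^i_{mk}h^i_k\hat s_{km}$ on $V_k\cap V_m$. So there is a smooth automorphism $g_i$ of $P$ which takes $e^i_kh^i_k$ to $\hat e_k$ for every $k$. In the fixed section $\hat e_k$, the connection $g_i(A_i)$ has the form
\begin{equation}\label{eq:form}
(h^i_k)^{-1}\fa^i_kh^i_k+(h^i_k)^{-1}dh^i_k .
\end{equation}
By Step 1 and the chain rule, $h^i_k$ is bounded in $L^4_1\cap L^2_2$. Hence \eqref{eq:form} is bounded in $L^2_1(V_k)$. Also $h^i_k$ converges almost everywhere to the map $h_k$ given by \eqref{eq:h} with $s_{kl}$ in place of $s^i_{kl}$. It follows that $g_i(A_i)$ converges weakly in $L^2_1$ to a connection $A_0$ with local forms $h_k^{-1}\fa_kh_k+h_k^{-1}dh_k$.

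\smallskip
\noindent\underline{Step 4}: \emph{Regularity.}
If $F_{A_0}^+=0$, then $\fa_k$ is anti-self-dual on $V_k$. It is smooth there by Lemma \ref{lem:reg} with $B=0$. By \eqref{eq:trans} and induction, $s_{kl}$ is smooth on $V_k\cap V_l$. So $h_k$ and $A_0$ are smooth, which proves (i).

In case (ii), Lemma \ref{lem:reg} bounds all derivatives of $\fa^i_k$, and of $B_i$ written in the section $e^i_k$, on compact subsets of $V_k$. By \eqref{eq:trans} and \eqref{eq:h}, the maps $s^i_{kl}$ and $h^i_k$ obey such bounds too. Hence so do \eqref{eq:form} and $g_i(B_i)$, which proves (ii).
\end{proof}

\begin{thebibliography}{VW}

\bibitem[BL]{BL} J.-P. Bourguignon and H. B. Lawson, \emph{Stability and isolation phenomena for Yang--Mills fields}, Comm. Math. Phys. 79 (1981), 189--230.

\bibitem[DK]{DK} S. K. Donaldson and P. B. Kronheimer, \emph{The geometry of four-manifolds}, Oxford University Press, 1990.

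\bibitem[FG]{FG} D. G. de Figueiredo and J.-P. Gossez, \emph{Strict monotonicity of eigenvalues and unique continuation}, Comm. Partial Differential Equations 17 (1992), 339--346.

\bibitem[GK]{GK} K. Grove and H. Karcher, \emph{How to conjugate $C^1$-close group actions}, Math. Z. 132 (1973), 11--20.

\bibitem[GL]{GL} N. Garofalo and F.-H. Lin, \emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation}, Indiana Univ. Math. J. 35 (1986), 245--268.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[Ku]{Ku} I. Kukavica, \emph{Quantitative, uniqueness, and vortex degree estimates for solutions of the Ginzburg--Landau equation}, Electron. J. Differential Equations (2000), No. 61.

\bibitem[Ma]{Ma} B. Mares, \emph{Some analytic aspects of Vafa--Witten twisted $N=4$ supersymmetric Yang--Mills theory}, Ph.D. thesis, MIT, 2010.

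\bibitem[Si]{Si} S. Sil, \emph{Topology of weak $G$-bundles via Coulomb gauges in critical dimensions}, arXiv:1909.07308.

\bibitem[Ta]{Ta} Y. Tanaka, \emph{Some boundedness properties of solutions to the Vafa--Witten equations on closed four-manifolds}, Q. J. Math. 68 (2017), 1203--1225; arXiv:1308.0862.

\bibitem[T1]{T1} C. H. Taubes, \emph{Path-connected Yang--Mills moduli spaces}, J. Differential Geom. 19 (1984), 337--392.

\bibitem[T2]{T2} C. H. Taubes, \emph{Compactness theorems for $SL(2;\mathbb{C})$ generalizations of the 4-dimensional anti-self dual equations}, arXiv:1307.6447.

\bibitem[T3]{T3} C. H. Taubes, \emph{The zero loci of $\mathbb{Z}/2$ harmonic spinors in dimension 2, 3 and 4}, arXiv:1407.6206.

\bibitem[T4]{T4} C. H. Taubes, \emph{The behavior of sequences of solutions to the Vafa--Witten equations}, arXiv:1702.04610.

\bibitem[Uh]{Uh} K. K. Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. 83 (1982), 31--42.

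\bibitem[VW]{VW} C. Vafa and E. Witten, \emph{A strong coupling test of S-duality}, Nuclear Phys. B 431 (1994), 3--77.

\bibitem[We]{We} K. Wehrheim, \emph{Uhlenbeck compactness}, European Mathematical Society, 2004.

\bibitem[Zh]{Zh} J. Zhu, \emph{Quantitative uniqueness of elliptic equations}, arXiv:1312.0576.

\end{thebibliography}

\end{document}
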